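\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Mod}{\mathrm{Mod}}
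\newcommand{\la}{\mathrm{la}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Categorical $p$-adic Langlands for tori]{The categorical $p$-adic local Langlands correspondence for tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus over a finite extension of $\Qp$. We prove the categorical $p$-adic local Langlands correspondence for $T$, both for locally analytic representations and for smooth representations on $p$-power torsion modules. There is no condition on $p$ or on the ramification of $T$. The main step is a classification of families of $(\varphi,\Gamma)$-modules with values in the $L$-group of $T$. The correspondence is compatible with Hecke operators, and in the locally analytic case it matches infinitesimal characters with Sen weights.
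\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}
Let $K$ be a finite extension of $\Qp$. Emerton--Gee--Hellmann conjectured that $p$-adic representations of $GL_n(K)$ can be realized as sheaves on a moduli stack of $(\varphi,\Gamma)$-modules (\cite[\S6]{EGH}). Their conjecture has two forms. The first concerns smooth representations on $p$-power torsion modules and the Emerton--Gee stack. It is called the Banach case in \cite{EGH}, and we call it the \textit{torsion case}. The second concerns locally analytic representations and $G_K$-equivariant bundles on the Fargues--Fontaine curve. We call it the \textit{analytic case}.

The torsion case is known for $GL_1$ (\cite[\S7.1]{EGH}) and for $GL_2(\Qp)$ with $p\geq5$ (\cite{DEG}). The analytic case for $GL_1$ is due to Rodrigues Jacinto--Rodr\'{\i}guez Camargo (\cite{RJRC}). To account for all representations, they had to make the unramified direction of the stack algebraic. Mikami (\cite{Mik24,Mik26}) proved that the resulting stack is the moduli stack of equivariant line bundles with coefficients in algebraic-affinoid algebras, that is, finitely generated algebras over affinoid algebras.

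For other groups, one replaces modules of rank $n$ by modules with values in the $L$-group, as in the $\ell$-adic conjecture of Fargues--Scholze (\cite{FS}). Let $T$ be a torus over $K$, and let $\fX_T$ be the corresponding moduli stack (Definition~\ref{def:parameter}). Let $\Rep(T(K))$ be the derived $\infty$-category of solid locally analytic representations in the analytic case, and of smooth $p$-power torsion representations in the torsion case. The stack $\Bun_T$ is a disjoint union of copies of $\ast/T(K)$ indexed by the Kottwitz set $B(T)$. As is done for $GL_1$ in \cite{RJRC}, we therefore put
$$\cD(\Bun_T)=\prod_{b\in B(T)}\Rep(T(K)).$$
The expected correspondence then takes the following form.

\begin{conjecture}\label{conj}
There is a fully faithful functor $\Rep(T(K))\to\cD(\fX_T)$. Over a sufficiently large coefficient field, it extends to an equivalence $\cD(\Bun_T)\simeq\cD(\fX_T)$ compatible with Hecke operators.
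\end{conjecture}

The classical correspondence for tori is due to Langlands (\cite{Lan}), and Birkbeck extended it to individual $p$-adic characters (\cite{Bir}). The $\ell$-adic analog of Conjecture~\ref{conj} is a theorem of Zou (\cite{Zou}; see also \cite{Fu}). In these works a parameter is by definition a cocycle on a Weil group. In the torsion case, Lin identified $\fX_T$ with a stack of Weil group cocycles when $T$ is tamely ramified (\cite[\S7.3]{Lin}). To our knowledge, the torsion case has not been treated for general wildly ramified tori, nor the analytic case beyond products of Weil restrictions of $\Gm$. We prove Conjecture~\ref{conj} for every torus, in both cases.

\subsection{Statements of the main results}
Fix a finite Galois extension $L/K$ splitting $T$, and let $L_0$ be its maximal subfield unramified over $\Qp$. Let $\hT$ be the dual torus and put $Z=\hT^{\Gal(L/K)}$, so that $X^*(Z)=B(T)$. The coefficient field is a finite extension $E/\Qp$.

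\subsubsection{The categorical correspondence}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main intro}
The following hold in the analytic case and in the torsion case.
\begin{enumerate}
\item For every $E$, there is a canonical fully faithful functor
$$\fA_T\colon\Rep(T(K))\to\cD(\fX_T).$$
\item If $L_0\subset E$, then $\fA_T$ extends to an equivalence
$$\cD(\Bun_T)\xrightarrow{\sim}\cD(\fX_T).$$
It takes Hecke operators to tensor products with the universal parameter, and a shift of the Whittaker representation to the structure sheaf.
\end{enumerate}
\end{theorem}

\begin{remark}
We use the explicit model of $\cD(\Bun_T)$ given above, and we define its Hecke operators by class field theory (Definition~\ref{def:Hecke} and Remark~\ref{rem:Hecke}). We do not compare this model with a construction of $\Bun_T$ by analytic prismatization. The stack $\fX_T$, on the other hand, is defined by its moduli problem.
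\end{remark}

\subsubsection{A classification of $L$-parameters}
Let $\Char_T$ be the functor of continuous characters of $T(K)$. Theorem~\ref{thm:main intro} rests on the following result.

\begin{theorem}[Theorem~\ref{thm:classification}]\label{thm:classification intro}
Assume $L_0\subset E$. Every $L$-parameter for $T$ over a coefficient algebra $A$ comes from a unique continuous character $\chi\colon T(K)\to A^\times$ and a $Z$-torsor over $A$, unique up to isomorphism. More precisely,
$$\fX_T\simeq\Char_T\times(\ast/Z).$$
\end{theorem}

The assumption on $E$ cannot be weakened in general (Remark~\ref{rem:sharp}). In the analytic case we also show that $d\chi$ is given by the Sen weights, and that the de Rham parameters correspond to the locally algebraic characters (Theorem~\ref{thm:Hodge}).

We describe the proof. Over $L$, a parameter is a collection of objects of rank one. These are classified by characters of $L^\times$, by Mikami (\cite{Mik26}) in the analytic case and by Emerton--Gee and Pham (\cite{EG,Pham}) in the torsion case. However, the object attached to a character is constructed from a uniformizer of $L$, and it is independent of this choice only up to a non-canonical isomorphism. So the classification does not come with the $\Gal(L/K)$-equivariance needed for descent.

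We use a uniformizer of $K$ instead. It is central in the relative Weil group $W_{L/K}$, and this gives a homomorphism from a subgroup of finite index in $\varphi^\Z\times G_K$ onto $W_{L/K}$. Pullback along this homomorphism is a form of the rank one classification which does descend, whatever the ramification of $L/K$. It requires an unramified extension of $E$, which we remove afterwards.

\begin{remark}
Descent from the splitting field is also the method of \cite{Lin} for tame tori. The use of Langlands's homology computation to exhibit Weil parameters as a $Z$-gerbe, and the decomposition of sheaves by characters of $Z$, follow \cite{Zou}.
\end{remark}

\subsection{Outline of the paper}
Section 1 defines $L$-parameters and states the results in rank one that we use. Section 2 classifies families of Weil parameters. Section 3 compares the two notions and proves Theorem~\ref{thm:classification intro}. Section 4 proves Theorem~\ref{thm:main intro}, and Section 5 treats Sen weights and de Rham parameters.

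\subsection{Convention}
\begin{itemize}
\item Rings are commutative. Finite extensions of $\Qp$ are subfields of $\Cp$.
\item Let $X$ be a finitely generated abelian group. We identify a torsor under $\Spec\Z[X]$ over a ring $R$ with its algebra of functions. This is an $X$-graded $R$-algebra $\bigoplus_xN_x$ with $N_0=R$ such that all the maps $N_x\otimes_RN_y\to N_{x+y}$ are isomorphisms. The product of two torsors is given by $(N\wedge N')_x=N_x\otimes_RN'_x$.
\item A statement applies to both the analytic and the torsion case unless we say otherwise.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item We write $\cO=\cO_E$, $Q=\Gal(L/K)$ and $\Lambda=X_*(T)$. Thus $\hT=\Spec\Z[\Lambda]$ and $Z=\Spec\Z[\Lambda_Q]$. We identify $B(T)$ with $\Lambda_Q$ (\cite{Kot}), and write $[\lambda]$ for the class of $\lambda\in\Lambda$.
\item Let $\Nm\colon T(L)\to T(K)$ be the norm. It is a submersion, hence an open map.
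\item Let $T^1$ be the maximal compact subgroup of $T(K)$. It is the product of a finite group and $\Z_p^{n_T}$, where $n_T=[K:\Qp]\dim T$. We fix a decomposition $T(K)=T^1\times\Delta$ with $\Delta$ free of finite rank.
\item The arithmetic Frobenius of $\Qp^\ur$ is also denoted by $\varphi$. We define $d\colon W_K\to\Z$ by $w|_{\Qp^\ur}=\varphi^{-d(w)}$.
\item Reciprocity takes uniformizers to geometric Frobenius elements. We write $W=W_K/\overline{[W_L,W_L]}$, which is an extension of $Q$ by $L^\times$. The map $d$ factors through $W$, and $d(\varpi_L)=[L_0:\Qp]$ for a uniformizer $\varpi_L$ of $L$.
\end{itemize}

\section{$L$-parameters}

\subsection{Coefficient algebras and period rings}

\begin{definition}
\begin{enumerate}
\item In the analytic case, a \textit{coefficient algebra} is an algebraic-affinoid $E$-algebra $A$ in the sense of \cite{Mik24}. Thus $A$ is finitely generated over an affinoid $E$-subalgebra $A_1$, and as a condensed ring it is the filtered union of its finitely generated $A_1$-submodules, each with its Banach topology. We put $\cD(A)=\Mod_A(\cD(E_\square))$.
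\item In the torsion case, a \textit{coefficient algebra} is a discrete finitely generated $\cO$-algebra $A$ in which $p$ is nilpotent. We let $\cD(A)$ be its derived $\infty$-category.
\end{enumerate}
\end{definition}

Continuity is meant in the condensed sense. For characters it reduces to the usual notion.

\begin{lemma}[{\cite[Proposition 5.2]{Mik24}}]\label{lem:continuous}
In the analytic case, a continuous character of a profinite group with values in $A^\times$ factors through a continuous character with values in a finite $A_1$-subalgebra of $A$. This subalgebra is affinoid.
\end{lemma}
\begin{proof}
By compactness the character factors through a finitely generated $A_1$-submodule. The $A_1$-span of its image is then a finitely generated, hence closed, submodule. It is also a subring.
\end{proof}

In the analytic case, let $\bB_A$ be the system of rings $\widetilde B^I_{\Cp}\otimes_{\mathbb Q_{p,\square}}A$, where $I\subset(0,\infty)$ runs over the closed intervals with rational endpoints and $\widetilde B^I_{\Cp}$ is the ring of functions on the corresponding annulus of the Fargues--Fontaine space $Y_{\Cp}$. An element of $\bB_A$, or a finite projective module over it, means a compatible system. Each of these rings is a filtered union of Banach spaces. Hence continuity is a property of a group action on a finite projective module, and equivariance can be checked one group element at a time.

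In the torsion case, let $\bB_A$ be the ring $W(\Cp^\flat)_A$ of \cite[\S2.2]{EG}.

In both cases $\cG_K=\varphi^\Z\times G_K$ acts $A$-linearly on $\bB_A$. A \textit{$(\varphi,G_K)$-module over $A$} is a finite projective $\bB_A$-module with a continuous semilinear action of $\cG_K$. In the analytic case this is a family of $G_K$-equivariant bundles on the Fargues--Fontaine curve. In the torsion case it is equivalent to a projective \'etale $(\varphi,\Gamma)$-module with $A$-coefficients (\cite[\S2.7]{EG}). We use the same notation for $L$. We have
\begin{equation}\label{eq:invariants}
(\bB_A)^{\cG_L}=A.
\end{equation}
Indeed, in the analytic case the $G_L$-invariants are $L_0\otimes_{\Qp}A$ by \cite[Corollary 3.6]{Mik26}. For the torsion case see \cite[Lemma 2.2.19]{EG} and the proof of \cite[Corollary 3.2]{Pham}.

\subsection{Unramified twists}
In this subsection, $F$ is an unramified extension of $\Qp$ with $L_0\subset F\subset E$. The ring $\bB_A$ has two $\cO_F$-algebra structures, one from the period ring and one from $A$. Let $\bB_A^F$ be the direct factor on which they agree. Put
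$$\cG_K^F=\{(\varphi^m,g)\in\cG_K\mid\varphi^mg\text{ is the identity on }F\},\qquad\cG_L^F=\cG_K^F\cap\cG_L.$$
We regard $W_K$ as a subgroup of $\cG_K^F$ by $w\mapsto(\varphi^{d(w)},w)$.

\begin{lemma}\label{lem:component}
The following hold, also with $L$ in place of $K$.
\begin{enumerate}
\item The functor $V\mapsto V^F=V\otimes_{\bB_A}\bB_A^F$ is a tensor equivalence from $(\varphi,G_K)$-modules to finite projective $\bB_A^F$-modules with a continuous semilinear action of $\cG_K^F$. Moreover $(\bB_A^F)^{\cG_K^F}=A$.
\item The map $(\varphi^m,g)\mapsto\varphi^mg$ gives an exact sequence of topological groups
$$1\to W_K\to\cG_K^F\to\Gal(\Qp^\ur/F)\to1.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The primitive idempotents of $\cO_F\otimes_{\Z_p}\cO_F$ split $\bB_A$ into $[F:\Qp]$ factors. The group $\cG_K$ permutes these transitively, and the stabilizer of $\bB_A^F$ is the open subgroup $\cG_K^F$. So induction is a quasi-inverse in (1), and the claim on invariants follows from \eqref{eq:invariants}. In (2), the kernel is $W_K$ by definition. Since $L_0\subset F$, the compact subgroup $G_{LF}$ already surjects onto $\Gal(\Qp^\ur/F)$.
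\end{proof}

We will often define $V$ by giving $V^F$.

\begin{lemma}\label{lem:Lang}
Let $\theta\colon\Gal(\Qp^\ur/F)\to A^\times$ be a continuous character. Then
$$\{y\in\bB_A^F\mid s(y)=\theta(s)y\text{ for all }s\in\cG_K^F\}$$
is a free $A$-module of rank one, generated by a unit of $\bB_A^F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:component} (1), it is enough to find a unit in this set. There is a $p$-adically complete $\cO_F$-subalgebra $A_0\subset A$ such that $\theta$ is a continuous character with values in $A_0^\times$. In the torsion case take $A_0=A$. In the analytic case, $\theta$ takes values in an affinoid subalgebra by Lemma~\ref{lem:continuous}. If $a$ is its value on a topological generator, then $a^{\pm1}$ are power-bounded, and we take a ring of definition containing $\cO_F$ and $a^{\pm1}$.

Modulo $p^i$ the character $\theta$ has finite image, which generates a finite $\cO_F$-subalgebra $C_i\subset A_0/p^i$. By Galois descent, the elements $y\in\cO_{\Qp^\ur}\otimes_{\cO_F}C_i$ with $\sigma(y)=\theta(\sigma)y$ for all $\sigma$ form an invertible $C_i$-module which generates the unit ideal. This module is free because $C_i$ is a finite ring. Hence it contains a finite non-empty set of units. The inverse limit of these sets is non-empty, and gives a unit of $W(\overline{\mathbb F}_p)\widehat\otimes_{\cO_F}A_0$. Its image in $\bB_A^F$ has the required property.
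\end{proof}

\subsection{Objects of rank one}
Assume $L_0\subset E$. Put $f=[L_0:\Qp]$, so that $\cG_L^{L_0}=\varphi^{f\Z}\times G_L$. Choose a uniformizer $\varpi_L$. The map $W_L\to L^\times/\varpi_L^\Z=\cO_L^\times$ extends continuously to $u\colon G_L\to\cO_L^\times$. Define
$$\omega_0\colon\cG_L^{L_0}\to L^\times;\quad(\varphi^{fk},g)\mapsto\varpi_L^ku(g).$$
Its restriction to $W_L$ is the reciprocity map. For a continuous character $\delta\colon L^\times\to A^\times$, let $S(\delta)$ be the $(\varphi,G_L)$-module given by $S(\delta)^{L_0}=\bB_A^{L_0}e$ and $s(e)=\delta(\omega_0(s))e$. This is the object attached to $\delta$ in \cite[Definition 4.1]{Mik26}, respectively the scalar extension to $\bB_A$ of the one in \cite[\S2]{Pham}.

\begin{theorem}[{\cite[Theorem 4.3]{Mik26}, \cite[Theorem 3.1]{Pham}}]\label{thm:rank one}
Every $(\varphi,G_L)$-module of rank one over $A$ is isomorphic to $S(\delta)\otimes_AN$ for a unique continuous character $\delta\colon L^\times\to A^\times$ and an invertible $A$-module $N$.
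\end{theorem}

\begin{remark}
In the analytic case, Mikami proves this by twisting to Sen weight zero and applying a $p$-adic monodromy theorem in families. The affinoid case is \cite[Theorem 6.2.14]{KPX}, but it would not suffice for Theorem~\ref{thm:main intro}. The torsion case goes back to \cite[Proposition 7.2.17]{EG}.
\end{remark}

\subsection{The definition of $L$-parameters}
Now let $E$ be arbitrary. The group $\cG_K$ acts on $\Lambda$ through $G_K\to Q$.

\begin{definition}\label{def:parameter}
An \textit{$L$-parameter for $T$ over $A$} is a $\hT$-torsor $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$ over $\bB_A$ with a semilinear action of $\cG_K$ by ring automorphisms, such that $sV_\lambda=V_{s\lambda}$ for all $s$ and each $V_\lambda$ is a $(\varphi,G_L)$-module. Let $\fX_T(A)$ be the groupoid of $L$-parameters over $A$.
\end{definition}

Equivalently, $V$ is an equivariant $\hT\rtimes Q$-torsor whose associated $Q$-torsor is identified with the one defined by $G_K\to Q$. The definition does not depend on $L$. For $T=\Gm$ we recover the stack of $(\varphi,G_K)$-modules of rank one.

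We write $\Char_T(A)$ for the set of continuous characters $T(K)\to A^\times$, and $(\ast/Z)(A)$ for the groupoid of $Z$-torsors over $A$.

\section{Weil parameters}

\subsection{The universal cocycle}
Let $H$ be a group with a homomorphism to $Q$, and let $X$ be an abelian group. By an \textit{$X$-valued cocycle} on $H$ we mean a family $c_h\in\Hom(\Lambda,X)$, $h\in H$, such that
\begin{equation}\label{eq:cocycle}
c_{hh'}(\lambda)=c_h(h'\lambda)\,c_{h'}(\lambda).
\end{equation}
Such cocycles correspond to homomorphisms $H\to\Hom(\Lambda,X)\rtimes Q$ over $Q$.

Let $M$ be the target of the universal cocycle on the abstract group $W$. It is generated by symbols $[w,\lambda]$, additive in $\lambda$, with the relations $[ww',\lambda]=[w,w'\lambda]+[w',\lambda]$. Define
$$\partial\colon M\to\Lambda;\quad[w,\lambda]\mapsto w\lambda-\lambda.$$
The group $M$ consists of the $1$-chains of $W$ with coefficients in $\Lambda$ modulo boundaries. Hence $\Ker\partial=H_1(W,\Lambda)$ and $\Lambda/\partial M=B(T)$.

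\begin{theorem}[Langlands, \cite{Lan}]\label{thm:Langlands}
The transfer
$$H_1(W,\Lambda)\to H_1(L^\times,\Lambda)^Q=(L^\times\otimes\Lambda)^Q=T(K)$$
is an isomorphism.
\end{theorem}

We identify $\Ker\partial$ with $T(K)$ in this way. The identification is functorial in $T$. Corestriction followed by transfer is the norm, so
\begin{equation}\label{eq:norm}
[x,\lambda]=\Nm(\lambda(x))\qquad(x\in L^\times).
\end{equation}

\begin{construction}\label{con:kappa}
Since $\partial M$ is a free abelian group, we can choose a retraction $\rho\colon M\to T(K)$. Put $\kappa_w(\lambda)=\rho([w,\lambda])$. This is a $T(K)$-valued cocycle on $W$. It is continuous by \eqref{eq:norm}.
\end{construction}

\subsection{Classification of Weil parameters}

\begin{definition}
A \textit{Weil parameter over $A$} is a $\hT$-torsor $N=\bigoplus_\lambda N_\lambda$ over $A$ with an action of $W$ by $A$-algebra automorphisms, such that $wN_\lambda=N_{w\lambda}$ and $L^\times$ acts on each $N_\lambda$ by a continuous character.
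\end{definition}

For $\chi\in\Char_T(A)$ and a $Z$-torsor $P$ over $A$, we define a Weil parameter by
$$N(\chi,P)=\bigoplus_{\lambda\in\Lambda}P_{[\lambda]}e_\lambda,\qquad w(ze_\lambda)=\chi(\kappa_w(\lambda))\,ze_{w\lambda}.$$
Here $z\in P_{[\lambda]}=P_{[w\lambda]}$, and the $e_\lambda$ are symbols with $e_\lambda e_\mu=e_{\lambda+\mu}$.

\begin{proposition}\label{prop:Weil}
The functor $(\chi,P)\mapsto N(\chi,P)$ is an equivalence from $\Char_T(A)\times(\ast/Z)(A)$ to the groupoid of Weil parameters over $A$. The character attached to a Weil parameter does not depend on $\rho$, and it is functorial in $T$.
\end{proposition}
\begin{proof}
Let $N$ be a $\hT$-torsor with an action of $W$ as in the definition, and ignore continuity for the moment. Since $\Hom_A(N_\lambda,N_\mu)=N_{\mu-\lambda}$, the map $w\colon N_\lambda\to N_{w\lambda}$ is multiplication by a unique $c_w(\lambda)\in N_{w\lambda-\lambda}$, which is a unit of $N$. The map $w$ is a ring homomorphism exactly when $c_w$ is a homomorphism, and the group law is \eqref{eq:cocycle}. So the action amounts to a homomorphism $c\colon M\to N^\times$ such that $c(m)$ is homogeneous of degree $\partial m$.

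Put $\chi=c|_{T(K)}$. It takes values in $A^\times$, does not involve $\rho$, and is functorial in $T$. We have $M=T(K)\times\Ker\rho$, and $\partial$ identifies $\Ker\rho$ with $\partial M$. So the rest of $c$ is a homomorphism $c'\colon\partial M\to N^\times$ with $c'(\mu)$ of degree $\mu$. This is a trivialization of the $\hT/Z$-torsor induced by $N$. Therefore the pairs $(N,c')$ are equivalent to $Z$-torsors, by
$$(N,c')\mapsto N/(c'(\mu)-1)_{\mu\in\partial M},\qquad P\mapsto\Bigl(\bigoplus_\lambda P_{[\lambda]}e_\lambda,\ \mu\mapsto e_\mu\Bigr).$$
In these terms $c_w(\lambda)=\chi(\kappa_w(\lambda))e_{w\lambda-\lambda}$, which is the action on $N(\chi,P)$.

By \eqref{eq:norm}, $L^\times$ acts on $N_\lambda$ by $\chi\circ\Nm\circ\lambda$. These characters are all continuous if and only if $\chi\circ\Nm$ is continuous. Since $\Nm$ is open, this holds if and only if $\chi$ is continuous. In the analytic case, the last step uses Lemma~\ref{lem:continuous} for a compact open subgroup of $T(L)$.
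\end{proof}

\section{Classification of $L$-parameters}

\subsection{The parameter attached to a character}
Assume $L_0\subset E$. We first extend $\kappa$ from $W_K$ to $\cG_K^{L_0}$.

\begin{construction}\label{con:extension}
Write $\kappa=\kappa'\kappa''$ according to $T(K)=T^1\times\Delta$. The cocycle $\kappa'$ corresponds to a continuous homomorphism from $W_K$ to the profinite group $\Hom(\Lambda,T^1)\rtimes Q$. It therefore extends continuously to $G_K$, and we pull it back along $\cG_K^{L_0}\to G_K$.

Since $\Delta$ is discrete and torsion-free, $\kappa''$ factors through $W/\cO_L^\times$. The map $d$ and the projection to $Q$ give an isomorphism
$$W/\cO_L^\times\cong\{(m,\gamma)\in\Z\times Q\mid\varphi^m\gamma\text{ is the identity on }L_0\},$$
because $d$ maps $L^\times/\cO_L^\times$ isomorphically onto $[L_0:\Qp]\Z$. The group $\cG_K^{L_0}$ maps to the right-hand side, and we pull $\kappa''$ back along this map.

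The product of the two pullbacks is a continuous $T(K)$-valued cocycle $\widetilde\kappa$ on $\cG_K^{L_0}$. Its restriction to $W_K$ is $\kappa$.
\end{construction}

\begin{definition}\label{def:V}
For $\chi\in\Char_T(A)$ and a $Z$-torsor $P$ over $A$, we define $V(\chi,P)\in\fX_T(A)$ by
$$V(\chi,P)^{L_0}=\bigoplus_{\lambda\in\Lambda}\bB_A^{L_0}\otimes_AP_{[\lambda]}e_\lambda,\qquad s(y\otimes ze_\lambda)=s(y)\otimes\chi(\widetilde\kappa_s(\lambda))\,ze_{s\lambda}.$$
\end{definition}

\begin{theorem}\label{thm:classification}
Assume $L_0\subset E$. For every coefficient algebra $A$, the functor
$$\Char_T(A)\times(\ast/Z)(A)\to\fX_T(A);\quad(\chi,P)\mapsto V(\chi,P)$$
is an equivalence of groupoids. It is compatible with base change in $A$.
\end{theorem}

Compatibility with base change is clear from the definition. The rest is proved in the next two subsections.

\subsection{Comparison with Weil parameters}\label{ss:comparison}
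Let $\varpi_K$ be a uniformizer of $K$, regarded as an element of $L^\times\subset W$. Put $r=d(\varpi_K)$, which is a multiple of $[L_0:\Qp]$. For the rest of this section, $F$ is the unramified extension of $\Qp$ of degree $r$.

\begin{lemma}\label{lem:omega}
There is a continuous homomorphism $\omega\colon\cG_K^F\to W$ over $Q$ whose restriction to $W_K$ is the natural surjection. In particular, $\omega^{-1}(L^\times)=\cG_L^F$.
\end{lemma}
\begin{proof}
The element $\varpi_K$ is fixed by $Q$, so it is central in $W$. The quotient $\overline W=W/\varpi_K^\Z$ is profinite. Hence $W_K\to\overline W$ extends to a continuous homomorphism $g\mapsto\bar g$ on $G_K$. The map $d$ induces $\bar d\colon\overline W\to\Z/r$, and by density $g|_F=\varphi^{-\bar d(\bar g)}$ for all $g\in G_K$. Thus $(\varphi^m,g)$ lies in $\cG_K^F$ if and only if $m\equiv\bar d(\bar g)\pmod r$.

Since $d$ maps $\varpi_K^\Z$ isomorphically onto $r\Z$, the map
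$$W\to\Z\times_{\Z/r}\overline W;\quad w\mapsto(d(w),\bar w)$$
is bijective. It is a homeomorphism because $\Ker d$ is compact and open. We define $\omega(\varphi^m,g)$ as the element corresponding to $(m,\bar g)$.
\end{proof}

For the rest of this subsection, assume $F\subset E$. Let $\mathcal P(A)$ be the groupoid of invertible $A$-modules on which $L^\times$ acts by a continuous character. For $N\in\mathcal P(A)$, define a $(\varphi,G_L)$-module $U(N)$ by
$$U(N)^F=\bB_A^F\otimes_AN,$$
with $s\in\cG_L^F$ acting by $s\otimes\omega(s)$. If $N$ is a Weil parameter, the same formula for $s\in\cG_K^F$ defines an $L$-parameter $U(N)$.

\begin{lemma}\label{lem:U rank one}
The functor $U$ is a tensor equivalence from $\mathcal P(A)$ to the groupoid of $(\varphi,G_L)$-modules of rank one over $A$.
\end{lemma}
\begin{proof}
It is clearly a tensor functor. Let $L^\times$ act on $N$ by $\delta$. The maps $\omega$ and $\omega_0$ agree on $W_L$. By Lemma~\ref{lem:component} (2), the quotient of $\delta\circ\omega$ by $\delta\circ\omega_0$ is therefore a continuous character of $\Gal(\Qp^\ur/F)$. Multiplication by a unit given by Lemma~\ref{lem:Lang} is an isomorphism $U(N)\cong S(\delta)\otimes_AN$. So $U$ is essentially surjective by Theorem~\ref{thm:rank one}.

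Let $\alpha\colon U(N)\to U(N')$ be an isomorphism. By the uniqueness in Theorem~\ref{thm:rank one}, $L^\times$ acts on $N$ and $N'$ by the same character. Then $\alpha$ is a $\cG_L^F$-invariant element of $\bB_A^F\otimes_A\Hom_A(N,N')$, where the action on the second factor is trivial. That factor is a finite projective $A$-module, so Lemma~\ref{lem:component} (1) shows that $\alpha$ comes from a unique element of $\Hom_A(N,N')$. The same applies to $\alpha^{-1}$, and hence this element is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:U}
The functor $U$ is an equivalence from the groupoid of Weil parameters over $A$ to $\fX_T(A)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:U rank one}, an isomorphism $U(N)\to U(N')$ comes from unique isomorphisms $N_\lambda\to N'_\lambda$. These respect the multiplication and the action of $W$, because $N'\to U(N')^F$ is injective and $\omega$ is surjective. So $U$ is fully faithful.

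Let $V\in\fX_T(A)$. By Lemma~\ref{lem:U rank one}, we may identify each $V_\lambda$ with $U(N_\lambda)$ for some $N_\lambda\in\mathcal P(A)$, with $N_0=A$. By the same lemma, the multiplication of $V$ comes from unique isomorphisms $N_\lambda\otimes_AN_\mu\to N_{\lambda+\mu}$. Thus $N=\bigoplus_\lambda N_\lambda$ is a $\hT$-torsor over $A$, and it is a subring of $V^F$. Let $\delta_\lambda$ be the character of $N_\lambda$.

We show that $N$ is stable under $\cG_K^F$. Let $s\in\cG_K^F$, put $w=\omega(s)$, and write $s_V$ for the action of $s$ on $V^F$. The map
$$\alpha_s=s_V\circ(s^{-1}\otimes1)\colon\bB_A^F\otimes_AN_\lambda\to\bB_A^F\otimes_AN_{s\lambda}$$
is a $\bB_A^F$-linear isomorphism. For $h\in\cG_L^F$ we have $s^{-1}hs\in\cG_L^F$, and therefore
\begin{align*}
h_V\circ\alpha_s&=s_V\circ(s^{-1}hs)_V\circ(s^{-1}\otimes1)\\
&=\alpha_s\circ\bigl(h\otimes\delta_\lambda(w^{-1}\omega(h)w)\bigr).
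\end{align*}
So $\alpha_s$ is an isomorphism $U(N_\lambda^w)\to U(N_{s\lambda})$, where $N_\lambda^w$ is the module $N_\lambda$ with the character $x\mapsto\delta_\lambda(w^{-1}xw)$. By Lemma~\ref{lem:U rank one}, $\alpha_s$ maps $N_\lambda$ onto $N_{s\lambda}$. Since $\alpha_s$ and $s_V$ agree on $N_\lambda$, this proves the stability.

Hence $\cG_K^F$ acts on $N$ by $A$-algebra automorphisms. An element $h\in\cG_L^F$ acts on $N_\lambda$ by $\delta_\lambda(\omega(h))$. As $\Ker\omega\subset\cG_L^F$, the action factors through $W$. It makes $N$ a Weil parameter with $U(N)=V$.
\end{proof}

\subsection{Proof of the classification}

\begin{lemma}\label{lem:twist}
Assume $F\subset E$, and let $\chi\in\Char_T(A)$. There is a $Z$-torsor $P^\chi$ over $A$ and an isomorphism
$$U(N(\chi,P^\chi\wedge P))\cong V(\chi,P)$$
which is natural in the $Z$-torsor $P$.
\end{lemma}
\begin{proof}
Consider the continuous $A^\times$-valued cocycle
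$$\theta_s(\lambda)=\chi(\kappa_{\omega(s)}(\lambda))\,\chi(\widetilde\kappa_s(\lambda))^{-1}$$
on $\cG_K^F$. It is trivial on $W_K$. For $w\in W_K$, equation \eqref{eq:cocycle} gives $\theta_{ws}(\lambda)=\theta_s(\lambda)$ and $\theta_{sw}(\lambda)=\theta_s(w\lambda)$. Since $W_K$ is normal, it follows that $\theta_s(w\lambda)=\theta_s(\lambda)$. As $W_K$ surjects onto $Q$, each $\theta_s$ factors through $B(T)$. For $b\in B(T)$, the map $s\mapsto\theta_s(b)$ is then a continuous character of $\cG_K^F/W_K=\Gal(\Qp^\ur/F)$. Put
$$P^\chi_b=\{y\in\bB_A^F\mid s(y)=\theta_s(b)y\text{ for all }s\in\cG_K^F\}.$$
By Lemma~\ref{lem:Lang}, this is a free $A$-module of rank one containing a unit of $\bB_A^F$, and any such unit generates it. So multiplication in $\bB_A^F$ makes $P^\chi=\bigoplus_bP_b^\chi$ a $Z$-torsor.

For $y\in P^\chi_{[\lambda]}$ and $z\in P_{[\lambda]}$, we have in $V(\chi,P)^F$
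$$s(y\otimes ze_\lambda)=\chi(\kappa_{\omega(s)}(\lambda))\,y\otimes ze_{s\lambda}.$$
These elements thus span a copy of $N(\chi,P^\chi\wedge P)$ on which $\cG_K^F$ acts through $\omega$. Its $\bB_A^F$-linear extension is an isomorphism onto $V(\chi,P)^F$, because each $P^\chi_b$ is generated by a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Suppose first that $F\subset E$. The assignment $(\chi,P)\mapsto(\chi,P^\chi\wedge P)$ is an autoequivalence of $\Char_T(A)\times(\ast/Z)(A)$. So the theorem follows from Proposition~\ref{prop:Weil}, Proposition~\ref{prop:U} and Lemma~\ref{lem:twist}.

In general, put $E'=EF$ and $A'=A\otimes_\cO\cO_{E'}$. Then $A\to A'$ and $\bB_A\to\bB_{A'}=\bB_A\otimes_\cO\cO_{E'}$ are finite \'etale Galois extensions with group $\Gal(E'/E)$. By Galois descent of invertible modules, each side of the theorem for $A$ is the groupoid of $\Gal(E'/E)$-equivariant objects of the same side for $A'$. The functor is defined over $E$ and commutes with base change, so it is equivariant. It is an equivalence for $A'$, and hence for $A$.
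\end{proof}

\subsection{General coefficient fields}

\begin{corollary}\label{cor:character map}
For arbitrary $E$, there is a canonical morphism
$$q\colon\fX_T\to\Char_T;\quad V\mapsto\chi_V,$$
functorial in the torus $T$ split by $L$. It is compatible with extension of $E$, and $\chi_{V(\chi,P)}=\chi$ when $L_0\subset E$.
\end{corollary}
\begin{proof}
If $F\subset E$, let $\chi_V$ be the character of the Weil parameter $U^{-1}(V)$. It is functorial in $T$ and independent of $\rho$ and $\Delta$. Lemma~\ref{lem:twist} gives $\chi_{V(\chi,P)}=\chi$, so it is also independent of $\varpi_K$.

Moreover, $\chi_V$ does not change if the structure map $\cO_F\to A$ is composed with a power of Frobenius. Indeed, this replaces the factors $\bB_A^F$ and $V^F$ by their translates under some $\varphi^i$. The element $\varphi^i$ is central in $\cG_K$ and acts $A$-linearly. It therefore carries the Weil parameter $N\subset V^F$ of Proposition~\ref{prop:U} isomorphically onto the one for the new factor.

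For general $E$, take $E'$ and $A'$ as in the previous proof. By what we have just shown, the character of $V\otimes_AA'$ is invariant under $\Gal(E'/E)$. So it takes values in $A^\times$, and we define $\chi_V$ to be this character.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $T=\Res_{L/K}\Gm$, so that $\fX_T$ is the stack of $(\varphi,G_L)$-modules of rank one. If $L_0\not\subset E$, then $q$ is not surjective on $E$-points in the analytic case. To see this, let $\chi$ be the unramified character of $L^\times$ taking $\varpi_L$ to a uniformizer $\varpi_E$. A preimage would be crystalline. It would give a $\varphi$-module of rank one over $L_0\otimes_{\Qp}E$ on which $\varphi^{[L_0:\Qp]}$ acts by $\varpi_E$. Then $\varpi_E$ would be a norm from the non-trivial unramified extension $EL_0/E$, which is impossible.
\end{remark}

\begin{remark}
Restricting Theorem~\ref{thm:classification} to affinoid algebras describes the unmodified rigid analytic stack of parameters. It is the quotient of the rigid character variety of $T(K)$ by the trivial action of $Z$. In particular it is smooth of dimension $[K:\Qp]\dim T$.
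\end{remark}

\section{The categorical correspondence}
For a groupoid-valued functor $\cY$ on coefficient algebras, we put
$$\cD(\cY)=\varprojlim_{(A,\,y\in\cY(A))}\cD(A).$$
This category does not change if $\cY$ is sheafified for a topology in which $\cD$ satisfies descent. We write $\Spec A$ for the functor corepresented by $A$.

\subsection{Sheaves on the space of characters}
In the analytic case, $\Rep(T(K))$ is the stable $\infty$-category of solid locally $\Qp$-analytic representations over $E$ defined in \cite{RJRC}, and $\cH$ denotes the algebra of compactly supported locally analytic distributions on $T(K)$. In the torsion case, $\Rep(T(K))$ is the derived $\infty$-category of smooth representations on $p$-power torsion $\cO$-modules, and $\cH=\cO[[T^1]]\otimes_{\cO[T^1]}\cO[T(K)]$.

We use the following result of Rodrigues Jacinto--Rodr\'{\i}guez Camargo.

\begin{theorem}[{\cite[Theorem B and the remark following it]{RJRC}}]\label{thm:RJRC}
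Let $G$ be a compact abelian $p$-adic Lie group, with distribution algebra $D^\la(G)$ and $h$-analytic distribution algebras $D^h(G)$ over $E$. Derived base change gives an equivalence
$$\Rep^\la(G)\simeq\varprojlim_h\Mod_{D^h(G)}(\cD(E_\square)).$$
The system $(D^h(G))_h$ corresponds to $C^\la(G,E)[-\dim G]$.
\end{theorem}

For a torus, the Whittaker representation is the compact induction from the trivial subgroup. With a shift, we write it as
$$\mathrm{Wh}=\begin{cases}C_c^\la(T(K),E)[-n_T]&\text{in the analytic case},\\ C_c^\infty(T(K),E/\cO)[-n_T-1]&\text{in the torsion case}.\end{cases}$$

\begin{proposition}\label{prop:Fourier}
The functor
$$\mathcal F\colon\Rep(T(K))\to\cD(\Char_T);\quad\pi\mapsto(A\otimes^{\mathbb L}_{\cH,\chi}\pi)_{(A,\chi)}$$
is an equivalence. It takes $\mathrm{Wh}$ to the structure sheaf, and the action of $t\in T(K)$ to multiplication by $\chi^\univ(t)$.
\end{proposition}
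\begin{proof}
The last assertion is immediate from the formula. For the others, we first treat the analytic case, arguing as \cite{RJRC} does for $K^\times$. The character variety of $T^1$ is a finite union of open polydiscs. Exhaust it by finite unions of closed polydiscs $\Sp R_i$. By Lemma~\ref{lem:continuous}, a continuous character $T^1\to A^\times$ comes from a map $R_i\to A$ for large $i$. This map is unique, since $E[T^1]$ has dense image in $R_i$. Therefore
\begin{equation}\label{eq:Char}
\Char_T=\varinjlim_i\Spec R_i[\Delta].
\end{equation}
In particular, $\chi$ extends to $\cH=D^\la(T^1)[\Delta]$, as the formula for $\mathcal F$ requires. By \eqref{eq:Char}, $\cD(\Char_T)$ is the category of $E[\Delta]$-modules in $\varprojlim_i\cD(R_i)$. By the Amice transform, the pro-systems $(R_i)_i$ and $(D^h(T^1))_h$ are isomorphic. Local analyticity is a condition on the restriction to $T^1$, so $\Rep(T(K))$ is the category of $E[\Delta]$-modules in $\Rep^\la(T^1)$. Now apply Theorem~\ref{thm:RJRC}. The structure sheaf corresponds to $E[\Delta]\otimes_EC^\la(T^1,E)[-n_T]=\mathrm{Wh}$.

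In the torsion case, let $J$ be the Jacobson radical of $\cO[[T^1]]$. Then \eqref{eq:Char} holds with $R_i=\cO[[T^1]]/J^i$. The ring $\cH=\cO[[T^1]][\Delta]$ is noetherian, and smooth $p$-power torsion representations are the same as $J$-power torsion $\cH$-modules. Their derived category is the full subcategory of $\cD(\cH)$ of complexes with $J$-power torsion cohomology (\cite[Tag 0955]{Stacks}). Derived base change identifies this subcategory with $\varprojlim_i\cD(\cH/J^i\cH)$ (\cite[\S6.8, \S7.1]{GR}). The structure sheaf corresponds to $R\Gamma_J(\cH)$. Finally, $\cO[[T^1]]$ is the group algebra of a finite abelian group over a power series ring in $n_T$ variables over $\cO$. Its local cohomology is therefore its Pontryagin dual $C^\infty(T^1,E/\cO)$, placed in degree $n_T+1$. Hence $R\Gamma_J(\cH)\cong\mathrm{Wh}$.
\end{proof}

For $b\in B(T)$, let $\cL_b$ be the line bundle $P\mapsto P_b$ on $\ast/Z$.

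\begin{lemma}\label{lem:grading}
For every $\cY$, the functor
$$\prod_{b\in B(T)}\cD(\cY)\to\cD(\cY\times\ast/Z);\quad(\mathcal M_b)_b\mapsto\bigoplus_b\mathcal M_b\boxtimes\cL_b$$
is an equivalence.
\end{lemma}
\begin{proof}
Both sides take colimits in $\cY$ to limits, so we may assume $\cY=\Spec A$. Consider the morphism $\Spec A\to\Spec A\times\ast/Z$ given by the trivial torsor. Its fiber over a point $(A\to A',P)$ is $\Spec P$, and $P$ is again a coefficient algebra. As an $A'$-module, $P$ is a direct sum of invertible modules, one of which is $A'$. So $A'\to P$ is flat and has an $A'$-linear retraction, and $\cD$ satisfies descent along it (\cite[\S3.3]{Mat}). Hence $\cD(\Spec A\times\ast/Z)$ is the totalization of $\cD(\Spec A\times Z^\bullet)$. This is the category of comodules in $\cD(A)$ over the coalgebra $A[B(T)]$, that is, of $B(T)$-graded objects. The functor in the statement is the resulting decomposition by weights.
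\end{proof}

\subsection{Hecke operators}

\begin{definition}\label{def:Hecke}
For $\lambda\in\Lambda$, the \textit{Hecke operator} $H_\lambda$ on $\cD(\Bun_T)$ is given by $(H_\lambda\pi)_b=\pi_{b-[\lambda]}$. For $w\in W_K$, we let $w\colon H_\lambda\to H_{w\lambda}$ be the isomorphism given by the action of $\kappa_w(\lambda)\in T(K)$.
\end{definition}

\begin{remark}\label{rem:Hecke}
By \eqref{eq:norm}, $W_L$ acts on $H_\lambda$ through $\Nm\circ\lambda\colon L^\times\to T(K)$. Up to sign conventions, this is the action that Lubin--Tate theory gives on the geometric Hecke operators (\cite{Far}, \cite[IX.6]{FS}).

The extension to $W_K$ is forced by functoriality, up to the choice of $\rho$. Indeed, suppose that each torus split by $L$ is given a cocycle on $W$ with this restriction to $L^\times$, and that the induced endomorphisms of $\Ker\partial=T(K)$ are functorial in $T$. They are the identity on norms. For $T'=\Res_{L/K}T_L$ every element of $T'(K)$ is a norm, and $T$ embeds into $T'$. So all these endomorphisms are the identity, and each cocycle comes from a retraction $\rho$. Our results hold for every $\rho$.
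\end{remark}

Assume $L_0\subset E$, and regard $\cL_b$ as a line bundle on $\fX_T$ by Theorem~\ref{thm:classification}. By Definition~\ref{def:V}, the component of degree $\lambda$ of the universal $L$-parameter is $\bB^{L_0}\otimes\cL_{[\lambda]}$. An element $w\in W_K$ acts on the second factor by the map
\begin{equation}\label{eq:universal}
\chi^\univ(\kappa_w(\lambda))\colon\cL_{[\lambda]}\to\cL_{[w\lambda]}.
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $E$, the functor
$$\fA_T=q^*\circ\mathcal F\colon\Rep(T(K))\to\cD(\fX_T)$$
is fully faithful.
\item Assume $L_0\subset E$. Then the functor
$$\Phi_T\colon\cD(\Bun_T)\to\cD(\fX_T);\quad(\pi_b)_b\mapsto\bigoplus_{b\in B(T)}\fA_T(\pi_b)\otimes\cL_b$$
is an equivalence. It takes $\mathrm{Wh}$, placed at $b=0$, to $\cO_{\fX_T}$.
\item In the situation of \textup{(2)}, there are natural isomorphisms
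$$\Phi_T(H_\lambda\pi)\cong\Phi_T(\pi)\otimes\cL_{[\lambda]},$$
compatible with addition in $\Lambda$. They identify $w\colon H_\lambda\to H_{w\lambda}$ with the map \eqref{eq:universal} of the universal $L$-parameter.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $L_0\subset E$. By Theorem~\ref{thm:classification} and Corollary~\ref{cor:character map}, we have $\fX_T\simeq\Char_T\times\ast/Z$, and $q$ is the first projection. Lemma~\ref{lem:grading} and Proposition~\ref{prop:Fourier} now give (2). The isomorphisms in (3) come from $\cL_b\otimes\cL_{[\lambda]}\cong\cL_{b+[\lambda]}$. They are compatible with $w$ because $\mathcal F$ takes the action of $\kappa_w(\lambda)$ to multiplication by $\chi^\univ(\kappa_w(\lambda))$.

For (1), it suffices to show that $q^*$ is fully faithful. Over $E'=EL_0$ it is the inclusion of the factor $b=0$ in Lemma~\ref{lem:grading}. By Galois descent, the functor $q^*$ over $E$ is obtained from this one by taking homotopy fixed points under $\Gal(E'/E)$. A limit of fully faithful functors is fully faithful.
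\end{proof}

\begin{remark}
In the torsion case, a finitely generated smooth representation is a finitely generated $\cH/J^i\cH$-module for some $i$. So $\fA_T$ takes it to a coherent sheaf, as expected in \cite[\S6.1]{EGH}.
\end{remark}

\section{Sen weights and de Rham parameters}
In this section we are in the analytic case, and $E$ contains the images of all embeddings $L\to\Cp$. Let $\Sigma$ be the set of these embeddings. The cyclotomic character has Sen weight $1$.

\begin{definition}
Let $V\in\fX_T(A)$. We write
$$\Theta_V(\lambda)=(\Theta_{V,\tau}(\lambda))_\tau\in L\otimes_{\Qp}A=\prod_{\tau\in\Sigma}A$$
for the Sen weight of the $G_L$-equivariant line bundle $V_\lambda$. It is additive in $\lambda$, and we extend it $L$-linearly to $\Lie T(L)=L\otimes\Lambda$. We say that $V$ is \textit{de Rham} if every $V_\lambda$ is de Rham in the sense of \cite[\S2]{Mik26}.
\end{definition}

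\begin{theorem}\label{thm:Hodge}
Let $V\in\fX_T(A)$.
\begin{enumerate}
\item For $X\in\Lie T(K)$ we have
$$d\chi_V(X)=\frac1{[L:K]}\Tr_{L/\Qp}\Theta_V(X).$$
Under $\Phi_T$, the action of $X$ on representations corresponds to multiplication by this function on $\fX_T$.
\item The character $\chi_V$ is smooth if and only if $\Theta_V=0$.
\item Assume that $\Spec A$ is connected. Then $V$ is de Rham if and only if $\chi_V$ agrees on an open subgroup with an algebraic character of $(\Res_{K/\Qp}T)_E$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may enlarge $E$ so that Proposition~\ref{prop:U} applies; for (3) we use only the identity \eqref{eq:Sen} below, which descends to $A$. By \eqref{eq:norm} and the proof of Lemma~\ref{lem:U rank one}, $V_\lambda$ is a twist of $S(\chi_V\circ\Nm\circ\lambda)$ by an invertible $A$-module. The Sen weight $(a_\tau)_\tau$ of $S(\delta)$ is determined by $d\delta=\sum_\tau a_\tau\tau$ (\cite[Lemma 6.2.12]{KPX}, \cite[Proposition 4.7]{Mik26}). Therefore
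\begin{equation}\label{eq:Sen}
d(\chi_V\circ\Nm)(x\otimes\lambda)=\sum_{\tau\in\Sigma}\tau(x)\Theta_{V,\tau}(\lambda)=\Tr_{L/\Qp}\Theta_V(x\otimes\lambda)
\end{equation}
for $x\in L$. On $\Lie T(K)$ the derivative of $\Nm$ is multiplication by $[L:K]$. This gives the formula in (1). The element $X\in\cH$ maps to $d\chi_V(X)\in A$, which gives the second claim of (1). Part (2) follows from \eqref{eq:Sen}, the linear independence of the embeddings, and the openness of $\Nm$.

For (3), we first note that an equivariant line bundle over $A$ is de Rham if and only if its Sen weights are integers. Indeed, a de Rham bundle is Hodge--Tate (\cite[Proposition 2.15]{Mik26}). Conversely, a line bundle with integral weights acquires weight zero after a twist by powers of the semistable bundles $S(\tau)$ (\cite[Lemma 4.9]{Mik26}), and it is then de Rham (\cite[Proposition 1.29, Corollary 2.25]{Mik26}).

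By \eqref{eq:Sen}, $V$ is therefore de Rham if and only if $\chi_V\circ\Nm$ agrees near $1$ with an algebraic character $\psi$ of $(\Res_{L/\Qp}T_L)_E$. This certainly holds if $\chi_V$ is algebraic near $1$. Conversely, suppose that $\psi$ exists. The morphism $\Nm\colon\Res_{L/\Qp}T_L\to\Res_{K/\Qp}T$ is geometrically a product of multiplication maps $T^{[L:K]}\to T$. So it is surjective and its kernel is connected. As $d\psi$ vanishes on the Lie algebra of this kernel, $\psi$ descends to $(\Res_{K/\Qp}T)_E$. The descended character agrees with $\chi_V$ near $1$, because $\Nm$ is open.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:Hodge} (2), Theorem~\ref{thm:classification} and Proposition~\ref{prop:Weil}, the locus $\Theta=0$ in $\fX_T$ is isomorphic to the stack of smooth Weil parameters. This is the stack which appears in the smooth correspondence of \cite{Zou}, taken with coefficients in $E$.
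\end{remark}

\end{document}
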